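\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\EXP}{\operatorname{\textsf{\upshape E}}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}[1]{\smallskip\noindent{\rm (#1)}}

\begin{document}

\title{On the range of validity of the maximality principle\\
in optimal stopping: general diffusions\\ and their running maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In optimal stopping problems for a one-dimensional diffusion and its running
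maximum, smooth fit leads to a first-order ODE for the free boundary, and the
maximality principle is the usual rule for choosing among its solutions.
An example of Rodosthenous and Zervos shows that this rule can make the wrong
choice. In this paper, we determine when it makes the right one. For a general
discounted or transient diffusion and a general reward with a single zero-level
curve, we give a necessary and sufficient condition for the principle to hold.
We also give a corrected principle that always holds in this setting. Both
results rest on a description of the value function, including an exact integral
test for its finiteness, that is valid for every continuous reward.
\\\\
{\em MSC2010 subject classification\/}: 60G40, 60J60, 60G44, 34A12
\end{abstract}

\section{Introduction}

Optimal stopping problems whose reward depends on a one-dimensional diffusion
$X$ and on its running maximum $S$ are two-dimensional, yet their free boundaries
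are governed by first-order ODEs. Such an ODE often comes with no initial
condition, so one of infinitely many solutions has to be chosen.
Peskir~\cite{P98} considered the undiscounted problem in which the reward
$S_\tau$ is reduced by a running cost, and proved that the right choice is the
maximal solution lying below the diagonal. This is the {\em maximality
principle\/}. It was extended to discounted problems by Pedersen~\cite{P00} and
to more general functions of the maximum by Ob{\l}\'oj~\cite{O07}. Glover, Hulley
and Peskir~\cite{GHP13} met a problem in which the diagonal gives way to the
zero-level curve of the running reward. Further problems in which the principle
holds were solved by Guo and Zervos~\cite{GZ10}, Rodosthenous and
Zervos~\cite{RZ17}, and D\'ecamps, Gensbittel and Mariotti~\cite{DGM}.

To describe the principle, let $X$ be a diffusion in an interval
$\ical=\mbox{}]\alpha,\beta[$ and let $S$ be its running maximum, namely,
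\begin{equation}\label{X}
\di X_t=\mu(X_t)\,\di t+\sigma(X_t)\,\di W_t,\quad X_0=x,\qquad
S_t=s\vee\max_{0\le u\le t}X_u,\quad s\ge x .
\end{equation}
Given a reward $R$ and a discount rate $r\ge0$, consider the value function
\begin{equation}\label{v}
v(x,s)=\sup_\tau\EXP\bigl[e^{-r\tau}R(X_\tau,S_\tau)\one_{\{\tau<\infty\}}\bigr].
\end{equation}
We write $\lcal=\frac12\sigma^2\partial_{xx}+\mu\partial_x-r$, and we denote by
$\psi$ and $\varphi$ the increasing and the decreasing fundamental solutions to
$\lcal u=0$. Suppose that $R_s(s,s)>0$, and that $\lcal R(\cdot,s)$ is negative
below a {\em zero-level curve\/} $G(s)\le s$ and non-negative above it. One then
looks for a stopping region $\{x\le H(s)\}$. Smooth fit at $x=H(s)$ and the
Neumann condition at $x=s$ yield the ODE
\begin{equation}\label{H-ODE}
\dot H(s)=\frac{\sigma^2(x)}{2\lcal R(x,s)}
\biggl(R_s(x,s)\frac{D_x(x,s)}{D(x,s)}-R_{xs}(x,s)\biggr)\bigg|_{x=H(s)},
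\end{equation}
where $D(x,s)=\psi(s)\varphi(x)-\varphi(s)\psi(x)$. In this context, the
principle asserts that
\begin{equation}\label{MP}
\parbox{12.5cm}{\centering\em the optimal boundary is the maximal solution to
(\ref{H-ODE}) such that $H<G$.}
\end{equation}

Rodosthenous and Zervos~\cite{RZ25} showed that (\ref{MP}) can be false. They
solved the problem in which $X$ is a geometric Brownian motion with
$\mu\le\sigma^2<r+\mu$ and
\begin{equation}\label{RZ}
R(x,s)=x^{-1}F(s)-1,\quad\text{with } F(s)=1-e^{-s},
\end{equation}
and found a continuum of solutions to (\ref{H-ODE}) between the optimal boundary
and $G$. Their result raises two questions: for which problems is (\ref{MP})
true, and what should replace it otherwise?

Our aim is to answer both questions for general diffusions and rewards. Each
solution $H$ produces a candidate value function $w$, and we show that
$w(s,s)/\psi(s)$ has a limit as $s\uparrow\beta$, which we call its {\em index\/}.
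Three numbers can be computed from the data without solving any free-boundary
problem:
\[
\theta_0=\limsup_{s\uparrow\beta}\frac{R^+(s,s)}{\psi(s)},
\]
an analogous limit $\ell_0\le\theta_0$ attached to the zero-level curve, and the
threshold $\lambda_*\ge\ell_0$ at which an explicit integral starts to converge
(see (\ref{lstar})). Our results are as follows.

\pt{a} The value function is finite if and only if
$\lambda^\circ=\max\{\lambda_*,\theta_0\}$ is finite, and the optimal boundary
is then the unique solution with index $\lambda^\circ$ (Theorem~\ref{thm:sol}).
The finiteness test has a version for every continuous reward, with no
smoothness, monotonicity or growth condition (Theorem~\ref{thm:gen}).

\pt{b} The optimal boundary is always the maximal solution whose candidate
satisfies $w(s,s)\ge R^+(s,s)$. Under a condition at $\alpha$ that keeps the
boundary inside $\ical$, this amounts to (\ref{MP}) with $G$ replaced by an
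explicit curve $\Gamma\le G$ (Corollary~\ref{cor:Gamma}).

\pt{c} Theorem~\ref{thm:MP} gives a necessary and sufficient condition for
(\ref{MP}). If $\ell_0>-\infty$, the condition is simply $\lambda_*\ge\theta_0$.
If $\ell_0=-\infty$, it involves a differential inequality, and
Theorem~\ref{thm:sharp} shows that the three numbers then no longer decide the
question.

\pt{d} The failure of (\ref{MP}) needs no special tailoring. For any diffusion,
it occurs whenever $v$ is finite and $\lcal R(\cdot,s)$ stays uniformly positive
on a fixed interval as $s\uparrow\beta$. For (\ref{RZ}) with a general increasing
$F$, we solve the problem for all $r>0$, $\mu$ and $\sigma$. When $\sigma^2<r+\mu$
and $v$ is finite, (\ref{MP}) holds if and only if $F$ is unbounded
(Theorem~\ref{thm:GBM}). This contains the main theorem of~\cite{RZ25}.

\smallskip
Several of our tools are well known. The change of scale that turns excessive
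functions into concave ones goes back to Dynkin, see Dayanik and
Karatzas~\cite{DK03}. Our upper bounds use the martingales of Az\'ema and
Yor~\cite{AY79}, as do those of Galichon, Henry-Labord\`ere and
Touzi~\cite{GHT14}; see also Ob{\l}\'oj and Yor~\cite{OY06}. The exponential
factor in (\ref{loss}) is that of Lehoczky~\cite{L77}. The closest earlier works
on general rewards are Alvarez and Matom\"aki~\cite{AM14}, who treat a class of
problems through a family of one-dimensional ones, and Egami and
Oryu~\cite{EO16}, who write $v(s,s)$ as a supremum over boundaries and recover
$v(x,s)$ from it as a concave majorant. Formula (\ref{V}) is a version of that
last step. To our knowledge, (a)--(d) are new. We do not treat the case in which
$r=0$ and $X$ is recurrent, which is part of the setting of~\cite{P98}.

\section{The optimal stopping problem}

We realise $X$ on its canonical space. The supremum in (\ref{v}) is over all
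stopping times of the right-continuous canonical filtration for which the
expectation is defined. Our upper bounds remain valid in any larger filtration in
which $W$ is a Brownian motion. Since $\tau=\infty$ is allowed, replacing $R$ by
$R^+$ does not change $v$. The following is in force throughout.

\begin{ass}\label{A1}
The functions $\mu$ and $\sigma>0$ are continuous in $\ical$, and $X$ does not
explode. Either $r>0$, or $r=0$ and $X$ is transient. The reward $R$ is
continuous in $\{(x,s)\in\ical^2\mid x\le s\}$.
\end{ass}

Under this assumption, $\lcal u=0$ has strictly positive $C^2$ solutions $\psi$
and $\varphi$ such that $\omega=\psi'\varphi-\psi\varphi'>0$ and
$\Phi=\varphi/\psi$ is a decreasing diffeomorphism of $\ical$ onto
$]0,\infty[$. If $r>0$, these are the usual fundamental solutions, which satisfy
$\varphi(\alpha+)=\psi(\beta-)=\infty$ because the endpoints are inaccessible
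(see Borodin and Salminen~\cite[Chapter~II]{BS}). If $r=0$ and $\mathfrak s$ is a
scale function, we take $\psi=\mathfrak s-\mathfrak s(\alpha+)$ and
$\varphi=\mathfrak s(\beta-)-\mathfrak s$, replacing by~$1$ whichever of the two
is infinite.

We use the coordinates $y=\Phi(x)$ and $z=\Phi(s)$ throughout. Thus $0<z\le y$,
and $s\uparrow\beta$ corresponds to $z\downarrow0$. We define
\[
\rho(y,z)=\frac{R(x,s)}{\psi(x)},\quad V(y,z)=\frac{v(x,s)}{\psi(x)},\quad
p^\circ(z)=V(z,z),\quad\theta(z)=\rho^+(z,z),
\]
so that $\theta_0=\limsup_{z\downarrow0}\theta(z)$. We also set $Y=\Phi(X)$,
$Z=\Phi(S)$ and $M_t=e^{-rt}\psi(X_t)$, and we write $T_a$ for the first time
that $Y$ hits $a$. Both $M$ and $MY$ are positive local martingales. If
$y_1<y<y_2$, then $T=T_{y_1}\wedge T_{y_2}$ is finite, and optional stopping
gives
\begin{equation}\label{exit}
\EXP\bigl[M_T\one_{\{Y_T=y_1\}}\bigr]=\psi(x)\frac{y_2-y}{y_2-y_1},\qquad
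\EXP\bigl[M_T\one_{\{Y_T=y_2\}}\bigr]=\psi(x)\frac{y-y_1}{y_2-y_1}.
\end{equation}

Our analysis is based on the function
\begin{equation}\label{K}
K(z,\lambda)=\sup_{y>z}\frac{(\rho(y,z)-\lambda)^+}{y-z}\in[0,\infty],
\end{equation}
which is lower semicontinuous, and is non-increasing in $\lambda$. With the
convention $\infty\cdot0=0$,
\begin{equation}\label{line}
\rho^+(y,z)\le\lambda+K(z,\lambda)(y-z)\quad\text{for all }y\ge z
\text{ and }\lambda\ge\theta(z).
\end{equation}
We call a non-decreasing function $p:\mbox{}]0,z_0]\to[0,\infty[$ a
{\em supersolution\/} if $p\ge\theta$ and
\begin{equation}\label{super}
p(z_2)-p(z_1)\ge\int_{z_1}^{z_2}K\bigl(u,p(u)\bigr)\,\di u
\quad\text{for all }z_1<z_2 .
\end{equation}
We write $\int_{0+}f<\infty$ if $f$ is integrable on some interval $]0,\delta]$,
we set $\inf\emptyset=\infty$, and we define
\begin{equation}\label{lcirc}
\lambda^\circ=\inf\Bigl\{\lambda>\theta_0\ \Big|\
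\int_{0+}K(u,\lambda)\,\di u<\infty\Bigr\}.
\end{equation}

\begin{lem}[Az\'ema--Yor martingales]\label{lem:AY}
If $q$ is $C^1$, then
$N^q=M\bigl(q(Z)+q'(Z)(Y-Z)\bigr)$ is a continuous local martingale.
\end{lem}

\begin{proof}
Write $N^q=(q(Z)-Zq'(Z))M+q'(Z)MY$. If $q$ is $C^2$, the finite variation part of
$\di N^q$ is $Mq''(Z)(Y-Z)\,\di Z$, which vanishes because $\di Z$ is carried by
$\{Y=Z\}$. Hence $N^q$ stopped at $T_{y_1}\wedge T_{y_2}$ is a bounded martingale.
This property is preserved under locally uniform convergence of $q$ and $q'$.
\end{proof}

\begin{lem}\label{lem:upper}
If $p$ is a supersolution on $]0,z_0]$, then
\[
V(y,z_0)\le p(z_0)+K\bigl(z_0,p(z_0)\bigr)(y-z_0)\quad\text{for all }y\ge z_0.
\]
\end{lem}

\begin{proof}
Set $b(u)=K(u,p(u))$. By (\ref{super}), $b$ is integrable and
$d(z)=p(z)-\int_0^zb$ is non-negative and non-decreasing. Fix $\varepsilon>0$.
The Vitali--Carath\'eodory theorem provides a lower semicontinuous function
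$\tilde b\ge b$ such that $\int_0^{z_0}(\tilde b-b)<\varepsilon$. We may assume
that $\tilde b(z_0)=b(z_0)$. Indeed, if $b(z_0)<\infty$, we can add $b(z_0)$ to
$\tilde b$ on a short interval $]z_0-\delta,z_0[$ and then reset its value at
$z_0$.

Choose bounded continuous functions $b_j\ge0$ increasing to $\tilde b$, and let
$q_j(z)=\int_0^zb_j$. The local martingale $d(z_0)M+N^{q_j}$ is non-negative, so
every stopping time $\tau$ satisfies
\[
\EXP\bigl[\bigl(d(z_0)M_\tau+N^{q_j}_\tau\bigr)\one_{\{\tau<\infty\}}\bigr]
\le\psi(x)\bigl(p(z_0)+\varepsilon+b(z_0)(y-z_0)\bigr).
\]
Since $d(z_0)\ge d(Z_\tau)$, the sequence $d(z_0)M_\tau+N^{q_j}_\tau$ increases to
a limit that is at least $M_\tau\bigl(p(Z_\tau)+b(Z_\tau)(Y_\tau-Z_\tau)\bigr)$.
By (\ref{line}), this is at least $e^{-r\tau}R^+(X_\tau,S_\tau)$. We conclude by
monotone convergence, letting $\varepsilon\downarrow0$.
\end{proof}

The next result describes the value function for an arbitrary continuous reward.

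\begin{thm}\label{thm:gen}
Under Assumption~\ref{A1}, the following statements hold.

\pt{I} The value $p^\circ(z_0)$ is finite if and only if there is a supersolution
on $]0,z_0]$, and $p^\circ$ is then the smallest one. Moreover,
\begin{equation}\label{V}
V(y,z)=\inf\bigl\{\lambda+K(z,\lambda)(y-z)\mid p^\circ(z)\le\lambda<\infty\bigr\}.
\end{equation}

\pt{II} We have $\frac12\Lambda\le p^\circ\le\Lambda$, where
\[
\Lambda(z)=\inf\Bigl\{\lambda+\int_0^zK(u,\lambda)\,\di u\ \Big|\
\sup_{u\le z}\theta(u)\le\lambda<\infty\Bigr\}.
\]
In particular, $v(s,s)<\infty$ if and only if
$\int_0^zK(u,\lambda)\,\di u<\infty$ for some finite
$\lambda\ge\sup_{u\le z}\theta(u)$.

\pt{III} We have $\lim_{z\downarrow0}p^\circ(z)=\lambda^\circ$.
\end{thm}

\begin{proof}
Start $(Y,Z)$ at $(z+\delta,z+\delta)$ and fix $y>z+\delta$. If $Y$ reaches $z$
before $y$, continue from $(z,z)$ with a nearly optimal stopping time. Otherwise,
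collect the reward $R^+$ at time $T_y$. By the strong Markov property and
(\ref{exit}),
\begin{equation}\label{DPP}
p^\circ(z+\delta)\ge\frac{y-z-\delta}{y-z}\,p^\circ(z)
+\frac{\delta}{y-z}\min_{u\in[z,z+\delta]}\rho^+(y,u).
\end{equation}
Letting $y\uparrow\infty$ shows that $p^\circ$ is non-decreasing. If
$p^\circ(z_0)<\infty$, then (\ref{DPP}) also shows that the lower right derivative
of $p^\circ$ at any $z<z_0$ is at least $K(z,p^\circ(z))$. The increments of a
non-decreasing function dominate the integral of its derivative, and
$p^\circ\ge\theta$. Therefore $p^\circ$ is a supersolution.
Lemma~\ref{lem:upper} with $y=z_0$, applied on each subinterval $]0,z]$, shows
that every supersolution dominates $p^\circ$.

Raising $p^\circ$ to a value $\lambda$ at the single point $z$ leaves a
supersolution on $]0,z]$. So Lemma~\ref{lem:upper} gives ``$\le$'' in (\ref{V}).
For the converse, we may assume that $y>z$ and $V(y,z)<\infty$. Waiting until
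$T_{y_1}\wedge T_{y_2}$, where $z\le y_1<y_2$, and using (\ref{exit}) shows that
$V(\cdot,z)$ is concave, and hence finite, on $[z,\infty[$. Let
$y'\mapsto\lambda+b(y'-z)$ be a supporting line at $y$. This line dominates
$\rho^+(\cdot,z)$, and $\lambda\ge p^\circ(z)$. Hence $b\ge K(z,\lambda)$, which
gives ``$\ge$'' in (\ref{V}).

To prove (II), note that $u\mapsto\lambda+\int_0^uK(t,\lambda)\,\di t$ is a
supersolution on $]0,z]$ whenever it is finite and
$\lambda\ge\sup_{u\le z}\theta(u)$. Hence $p^\circ\le\Lambda$. If
$\lambda=p^\circ(z)<\infty$, then $\lambda\ge\sup_{u\le z}\theta(u)$ and
\begin{equation}\label{intK}
\int_0^zK(u,\lambda)\,\di u\le\int_0^zK\bigl(u,p^\circ(u)\bigr)\,\di u\le p^\circ(z),
\end{equation}
so $\Lambda\le2p^\circ$.

Finally, if $\lambda>\lambda^\circ$, then
$p^\circ(z)\le\lambda+\int_0^zK(u,\lambda)\,\di u<\infty$ for small $z$. Therefore
$p^\circ(0+)\le\lambda^\circ$. On the other hand, $p^\circ(z)\ge\theta_0$ and
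(\ref{intK}) imply that $p^\circ(z)\ge\lambda^\circ$ for all $z$.
\end{proof}

\section{The free-boundary function}

We now turn to the rewards for which the maximality principle can be formulated.

\begin{ass}\label{A2}
(i) The derivatives $R_x$, $R_{xx}$, $R_s$ and $R_{xs}$ are continuous up to the
diagonal, and $R_s(s,s)>0$ for all $s$.

\noindent(ii) There is a continuous function $G$ with $\alpha<G(s)\le s$ such that
$\lcal R(x,s)<0$ if $x<G(s)$, and $\lcal R(x,s)\ge0$ if $G(s)<x<s$.

\noindent(iii) For all $s$, $\lim_{x\downarrow\alpha}R(x,s)/\varphi(x)=0$.
\end{ass}

This assumption is in force in the present section and the next one. Note that
$R$ need not be monotone in $s$ away from the diagonal.

Let $g(z)=\Phi(G(s))\ge z$. Since
$\lcal R=\frac12\sigma^2\psi(\Phi')^2\rho_{yy}$, the function $\rho(\cdot,z)$ is
convex on $[z,g(z)]$ and strictly concave on $[g(z),\infty[$. On the latter
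interval, $\rho_y(\cdot,z)$ decreases strictly to $0$, by (iii). Also,
$\rho_z(z,z)<0$, by (i). We define
\[
\chi(y,z)=\rho(y,z)-(y-z)\rho_y(y,z)\quad\text{and}\quad
\ell(z)=\chi\bigl(g(z),z\bigr).
\]
As $\chi_y=-(y-z)\rho_{yy}$, the function $\chi(\cdot,z)$ is non-increasing on
$[z,g(z)]$ and strictly increasing on $[g(z),\infty[$. In particular,
\begin{equation}\label{gap}
\rho(z,z)-\ell(z)=\int_z^{g(z)}(y-z)\rho_{yy}(y,z)\,\di y\ge0 .
\end{equation}
For $(z,\lambda)$ in the open set $\dcal=\{\lambda>\ell(z)\}$, let $h(z,\lambda)$
be the root of $\chi(\cdot,z)=\lambda$ in $]g(z),\infty[$, or $\infty$ if there is
no root. Also, let
\[
k(z,\lambda)=\sup_{y>g(z)}\frac{\rho(y,z)-\lambda}{y-z}.
\]

\begin{lem}\label{lem:k}
The functions $h:\dcal\to\mbox{}]0,\infty]$ and $k:\dcal\to[0,\infty[$ are
continuous, and $k(z,\lambda)=\rho_y(h(z,\lambda),z)$, where $\rho_y(\infty,z)=0$.
If $\ell(z)<\lambda_1<\lambda_2$, then
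\begin{equation}\label{Lip}
0\le k(z,\lambda_1)-k(z,\lambda_2)\le\frac{\lambda_2-\lambda_1}{h(z,\lambda_1)-z}.
\end{equation}
If $(z,\lambda)\in\dcal$ and $\lambda\ge\rho(z,z)$, then
$k(z,\lambda)=K(z,\lambda)$. If $\lambda>\rho(z,z)$, then
\begin{equation}\label{strict}
\rho(y,z)<\lambda+k(z,\lambda)(y-z)\quad\text{for all }y\in[z,h(z,\lambda)[.
\end{equation}
\end{lem}

\begin{proof}
The ratio $(\rho(y,z)-\lambda)/(y-z)$ tends to $0$ as $y\uparrow\infty$, and its
derivative is $(\lambda-\chi(y,z))/(y-z)^2$. So it increases strictly on
$]g(z),h(z,\lambda)[$ and decreases afterwards, which gives the formula for $k$.
On $]z,g(z)]$, it is non-decreasing if $\lambda\ge\rho(z,z)$ and strictly
increasing if $\lambda>\rho(z,z)$. This gives the last two claims. We obtain
(\ref{Lip}) by using $y=h(z,\lambda_1)$ in the definition of $k(z,\lambda_2)$; if
this point is infinite, both values of $k$ vanish.

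For $y>g(z)$, the inequalities $h(z,\lambda)>y$ and $h(z,\lambda)<y$ are
equivalent to $\chi(y,z)<\lambda$ and $\chi(y,z)>\lambda$, respectively. Hence $h$
is continuous, and so is $k$ wherever $h<\infty$. If $h(z,\lambda)=\infty$ and
$y>g(z)$, then $0\le k(z',\lambda')\le\rho_y(y,z')$ for $(z',\lambda')$ near
$(z,\lambda)$. Since $y$ is arbitrary, $k$ is continuous at such points too.
\end{proof}

We will study the free boundary through the ODE
\begin{equation}\label{p-ODE}
p'(z)=k\bigl(z,p(z)\bigr),\qquad p(z)>\ell(z).
\end{equation}
By Lemma~\ref{lem:k}, this ODE has unique local solutions, and they are
non-decreasing. We call a solution {\em admissible\/} if it is defined on all of
$]0,\infty[$, and we call $p(0+)\in[-\infty,\infty[$ its {\em index\/}. With each
solution, we associate the boundary $H_p(s)\in[\alpha,G(s)[$ and the candidate
$w_p$ given by
\begin{equation}\label{w}
\Phi\bigl(H_p(s)\bigr)=h\bigl(z,p(z)\bigr),\qquad
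w_p(x,s)=\begin{cases}R(x,s),&\text{if }x\le H_p(s),\\
\psi(x)\bigl(p(z)+p'(z)(y-z)\bigr),&\text{if }x>H_p(s),\end{cases}
\end{equation}
where $\Phi(\alpha)=\infty$. Note that $p(z)=w_p(s,s)/\psi(s)$.

\begin{lem}\label{lem:equiv}
If $p$ solves (\ref{p-ODE}), then $H_p$ solves (\ref{H-ODE}) on the open set where
$H_p>\alpha$. Conversely, every solution $H$ to (\ref{H-ODE}) with $\alpha<H<G$
equals $H_p$ for exactly one solution $p$ to (\ref{p-ODE}). If
\begin{equation}\label{Inada}
\lim_{x\downarrow\alpha}R(x,s)/\psi(x)=\infty\quad\text{for all }s,
\end{equation}
then $p\mapsto H_p$ is an order-reversing bijection between the admissible
solutions and the solutions to (\ref{H-ODE}) on $\ical$ with $\alpha<H<G$.
\end{lem}

\begin{proof}
The coefficients $A$ and $B$ for which $A\psi+B\varphi$ fits $R(\cdot,s)$ smoothly
at a point $x$ are
\begin{equation}\label{AB}
A(x,s)=\frac{R_x\varphi-R\varphi'}{\omega}=\rho-y\rho_y\quad\text{and}\quad
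B(x,s)=\frac{R\psi'-R_x\psi}{\omega}=\rho_y .
\end{equation}
Thus $\chi=A+zB$. Given a $C^1$ function $H$ with $\alpha<H<G$, let
$p=A+zB$, with $A$ and $B$ evaluated at $(H(s),s)$. Then $h(z,p(z))=\Phi(H(s))$
and $k(z,p(z))=B$. So $p$ solves (\ref{p-ODE}) if and only if
$\psi(s)\frac{\di}{\di s}A+\varphi(s)\frac{\di}{\di s}B=0$, which is the Neumann
condition. Using $\omega'=-2\mu\omega/\sigma^2$, we find that
$A_x=2\varphi\lcal R/(\sigma^2\omega)$ and $B_x=-2\psi\lcal R/(\sigma^2\omega)$.
The Neumann condition therefore reads
\[
\frac{2\lcal R}{\sigma^2}D\dot H+R_{xs}D-R_sD_x=0,
\]
which is (\ref{H-ODE}). If $p$ solves (\ref{p-ODE}), then $H_p$ is $C^1$ where
$H_p>\alpha$, by the implicit function theorem. The first two claims follow.

Concavity gives $\chi(y,z)+(y'-z)\rho_y(y,z)\ge\rho(y',z)$ for $y,y'\ge g(z)$.
Letting $y\uparrow\infty$ and then $y'\uparrow\infty$, we see that (\ref{Inada})
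implies $\chi(\infty,z)=\infty$. In that case, $h(z,\cdot)$ is finite and strictly
increasing.
\end{proof}

We say that {\em the maximality principle holds\/} if there is a smallest
admissible solution $p$ and $w_p=v$. Under (\ref{Inada}), this is the statement
(\ref{MP}). Without (\ref{Inada}), a boundary can run into $\alpha$, and
(\ref{p-ODE}) continues it through the levels $s$ at which no stopping takes
place.

The following lemma is the only place where we use the condition $R_s(s,s)>0$.

\begin{lem}\label{lem:barrier}
If a non-decreasing function $p:[z_0,z_1]\to\bbr$ satisfies (\ref{super}) and
$p(u)\ge\rho(u,u)$ for all $u$, where $z_0<z_1$, then $p(z_1)>\rho(z_1,z_1)$.
\end{lem}

\begin{proof}
Otherwise, $p\le\rho(z_1,z_1)=p(z_1)$. Given $y>z_1$ and small $\delta>0$, we
obtain
\[
\rho(z_1,z_1)-\rho(z_1-\delta,z_1-\delta)\ge p(z_1)-p(z_1-\delta)
\ge\int_{z_1-\delta}^{z_1}\frac{\rho(y,u)-\rho(z_1,z_1)}{y-u}\,\di u .
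\]
Divide by $\delta$, let $\delta\downarrow0$, and then let $y\downarrow z_1$. This
gives $\rho_y+\rho_z\ge\rho_y$ at $(z_1,z_1)$, contradicting $\rho_z(z_1,z_1)<0$.
\end{proof}

We can now define the two remaining numbers of the introduction:
\begin{equation}\label{lstar}
\ell_0=\limsup_{z\downarrow0}\ell(z)\quad\text{and}\quad
\lambda_*=\inf\Bigl\{\lambda>\ell_0\ \Big|\ \int_{0+}k(u,\lambda)\,\di u<\infty\Bigr\}.
\end{equation}
By (\ref{gap}), $\ell_0\le\theta_0$. If $\lambda>\theta_0$, then
$k(u,\lambda)=K(u,\lambda)$ for small $u$. Comparing (\ref{lcirc}) with
(\ref{lstar}), we obtain
\begin{equation}\label{max}
\lambda^\circ=\max\{\lambda_*,\theta_0\}.
\end{equation}

\begin{thm}\label{thm:ODE}
Under Assumptions~\ref{A1} and~\ref{A2}, the following statements hold.

\pt{I} A solution to (\ref{p-ODE}) with $p(z_0)>\rho(z_0,z_0)$ extends to
$[z_0,\infty[$, where it satisfies $p(z)>\rho(z,z)$.

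\pt{II} Two distinct solutions on an interval are strictly ordered, and the
distance between them is non-increasing. In particular, a finite index is shared
by no two admissible solutions.

\pt{III} The index of an admissible solution is at least $\ell_0$. If it is
finite, it is at least $\lambda_*$.

\pt{IV} Every $\lambda\in\mbox{}]\lambda^\circ,\infty[$ is the index of an
admissible solution.
\end{thm}

\begin{proof}
Let $[z_0,z_1[$ be the maximal interval on which $p$ exists and $p(z)>\rho(z,z)$,
and suppose that $z_1<\infty$. Fix $C>\max_{u\in[z_0,z_1]}\rho(u,u)$. Since
$p'(u)\le k(u,C)$ wherever $p(u)\ge C$, the function $p$ has a finite limit at
$z_1$. Along $p$, we have $k=K$, so Lemma~\ref{lem:barrier} shows that this limit
exceeds $\rho(z_1,z_1)$. This contradicts maximality and proves (I).

Part (II) follows from local uniqueness and the monotonicity of $k(z,\cdot)$. In
(III), the first claim holds because $p>\ell$. If $p(0+)$ is finite and
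$\lambda>p(0+)$, then $k(u,\lambda)\le p'(u)$ for small $u$. Hence
$\lambda\ge\lambda_*$, and the second claim follows.

For (IV), choose $\delta$ such that $\theta<\lambda$ on $]0,\delta]$ and
$k(\cdot,\lambda)$ is integrable there. The function $k(u,p\vee\lambda)$ is
continuous in $p$ and dominated by $k(u,\lambda)$. By Carath\'eodory's existence
theorem, the equation $p(z)=\lambda+\int_0^zk(u,p(u)\vee\lambda)\,\di u$ has a
solution on $[0,\delta]$. This solution satisfies $p\ge\lambda$, so it solves
(\ref{p-ODE}), and it extends by (I).
\end{proof}

\section{The solution to the optimal stopping problem}

We first identify the value function and the optimal boundary. The condition
$p(0+)=\lambda^\circ$ below plays the role that the transversality condition has
in~\cite{RZ25}.

\begin{thm}\label{thm:sol}
Under Assumptions~\ref{A1} and~\ref{A2}, the following are equivalent:
{\rm(a)}~$v$ is finite everywhere; {\rm(b)}~$v$ is finite at some point;
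{\rm(c)}~$\lambda^\circ<\infty$; {\rm(d)}~there is an admissible solution
$p\ge\theta$. If they are true, then the following statements hold.

\pt{I} The function $p^\circ$ is the smallest admissible solution such that
$p\ge\theta$, and it is the only admissible solution with index $\lambda^\circ$.

\pt{II} We have $v=w_{p^\circ}$ and $\{v=R\}=\{x\le H^\circ(s)\}$, where
$H^\circ=H_{p^\circ}$.

\pt{III} Let $\tau^\circ=\inf\{t\ge0\mid X_t\le H^\circ(S_t)\}$ and
$h^\circ(z)=h(z,p^\circ(z))$. If $x>H^\circ(s)$, then an optimal stopping time
exists if and only if
\[
\lambda^\circ=0\quad\text{or}\quad\int_{0+}\frac{\di u}{h^\circ(u)-u}=\infty,
\]
in which case $\tau^\circ$ is optimal.
\end{thm}

\begin{proof}
An admissible solution $p\ge\theta$ is a supersolution along which $K=k<\infty$,
by Lemma~\ref{lem:k}. So Lemma~\ref{lem:upper} shows that (d) implies (a), and
that $p\ge p^\circ$. Clearly (a) implies (b), and Theorem~\ref{thm:gen} shows that
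(b) implies (c).

Suppose that (c) holds, and let $z_0$ be small enough that $p^\circ(z_0)<\infty$.
By Theorem~\ref{thm:gen} and Lemma~\ref{lem:barrier},
$p^\circ(z_0)>\rho(z_0,z_0)$. Let $p$ be the solution to (\ref{p-ODE}) on
$[z_0,\infty[$ with $p(z_0)=p^\circ(z_0)$, which Theorem~\ref{thm:ODE}.(I)
provides. The function equal to $p^\circ$ up to $z_0$ and to $p$ afterwards is a
supersolution on every bounded interval, so $p^\circ\le p$. It follows that
\[
p^\circ(z)-p^\circ(z_0)\ge\int_{z_0}^zK\bigl(u,p^\circ(u)\bigr)\,\di u
\ge\int_{z_0}^zK\bigl(u,p(u)\bigr)\,\di u=p(z)-p(z_0).
\]
Hence $p^\circ=p$ on $[z_0,\infty[$. Since $z_0$ can be arbitrarily small,
$p^\circ$ is admissible and
\begin{equation}\label{above}
p^\circ(z)>\rho(z,z)\quad\text{for all }z>0 .
\end{equation}
This proves (d). Part (I) now follows from Theorems~\ref{thm:gen}.(III)
and~\ref{thm:ODE}.(II).

\smallskip
{\em Proof of part\/} (II). We use (\ref{V}). If $h^\circ(z)=\infty$, then
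$K(z,p^\circ(z))=0$ and $V(\cdot,z)=p^\circ(z)$, as claimed. Suppose that
$h^\circ(z)<\infty$. The line in (\ref{V}) with $\lambda=p^\circ(z)$ touches
$\rho(\cdot,z)$ at $h^\circ(z)$. Every other line in (\ref{V}) lies above it at
$z$ and at $h^\circ(z)$, and so in between. Therefore $V(\cdot,z)$ coincides with
this line on $[z,h^\circ(z)]$. If $y>h^\circ(z)$, the choice
$\lambda=\chi(y,z)$ gives the tangent at $y$, so $V(y,z)=\rho(y,z)$. The
description of $\{v=R\}$ follows from (\ref{strict}) and (\ref{above}).

\smallskip
{\em Proof of part\/} (III). Fix $\varepsilon\in\mbox{}]0,z[$ and define
\[
\pi(u)=\exp\biggl(-\int_\varepsilon^u\frac{\di t}{h^\circ(t)-t}\biggr)
\quad\text{and}\quad q=p^\circ-p^\circ(\varepsilon)\pi .
\]
Then $q$ is $C^1$ and $N^q_{T_\varepsilon}=0$ on $\{T_\varepsilon<\infty\}$. On
$\{\tau^\circ<\infty\}$, we have $Y_{\tau^\circ}=h^\circ(Z_{\tau^\circ})$, so
$N^\pi_{\tau^\circ}=0$ and
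\[
N^q_{\tau^\circ}=N^{p^\circ}_{\tau^\circ}
=e^{-r\tau^\circ}R(X_{\tau^\circ},S_{\tau^\circ})\ge0 .
\]
The continuous function $q'$ vanishes where $h^\circ=\infty$. By compactness, the
supremum $\eta_j$ of $|q'|$ over $\{u\in[\varepsilon,z]\mid h^\circ(u)\ge j\}$
tends to $0$ as $j\uparrow\infty$ (we set $\sup\emptyset=0$). Since $MY$ is a
supermartingale,
\[
\EXP\bigl[|N^q_{T_j}|\one_{\{T_j<\tau^\circ\wedge T_\varepsilon\}}\bigr]
\le\varphi(x)\Bigl(j^{-1}\max_{[\varepsilon,z]}|q|+\eta_j\Bigr)\to0 .
\]
We apply optional stopping to $N^q$ at $\tau^\circ\wedge T_\varepsilon\wedge T_j$
and let $j\uparrow\infty$. This gives
$\EXP[e^{-r\tau^\circ}R(X_{\tau^\circ},S_{\tau^\circ})
\one_{\{\tau^\circ<T_\varepsilon\}}]=N^q_0$. Letting $\varepsilon\downarrow0$, we
obtain
\begin{multline}\label{loss}
v(x,s)-\EXP\bigl[e^{-r\tau^\circ}R(X_{\tau^\circ},S_{\tau^\circ})
\one_{\{\tau^\circ<\infty\}}\bigr]\\
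=\lambda^\circ\psi(x)\biggl(1-\frac{y-z}{h^\circ(z)-z}\biggr)
\exp\biggl(-\int_0^z\frac{\di u}{h^\circ(u)-u}\biggr).
\end{multline}
Thus $\tau^\circ$ is optimal exactly under the stated condition.

It remains to show that $\tau^\circ$ is optimal whenever some stopping time $\tau$
is. The process $N=N^{p^\circ}$ is a non-negative supermartingale with
$N_0=v(x,s)$. It dominates $e^{-rt}R(X_t,S_t)$, strictly so for $t<\tau^\circ$, by
(\ref{line}) and (\ref{strict}). The optimality of $\tau$ therefore forces
$\tau\ge\tau^\circ$ almost surely. Then
$v(x,s)\le\EXP[N_\tau\one_{\{\tau<\infty\}}]
\le\EXP[N_{\tau^\circ}\one_{\{\tau^\circ<\infty\}}]$, and the last term is the
expected reward of $\tau^\circ$.
\end{proof}

Part (I) of this theorem is the corrected maximality principle. Under
(\ref{Inada}), it can be stated in terms of the ODE (\ref{H-ODE}) alone.

\begin{cor}\label{cor:Gamma}
Suppose that Assumptions~\ref{A1} and~\ref{A2} and (\ref{Inada}) hold, and let $A$
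and $B$ be given by (\ref{AB}). For each $s$, the equation
\[
A(x,s)\psi(s)+B(x,s)\varphi(s)=R^+(s,s)
\]
has a unique root $x=\Gamma(s)$ in $]\alpha,G(s)]$. The value function is finite
if and only if (\ref{H-ODE}) has a solution on $\ical$ with $\alpha<H<\Gamma$, and
$H^\circ$ is then the maximal such solution.
\end{cor}

\begin{proof}
The equation reads $\chi(y,z)=\theta(z)$, and $\chi(\cdot,z)$ maps
$[g(z),\infty[$ increasingly onto $[\ell(z),\infty[$. This proves the first claim,
and it shows that $H_p<\Gamma$ if and only if $p>\theta$. Under (\ref{Inada}),
$k>0$, so $p^\circ>0$. Together with (\ref{above}), this gives $p^\circ>\theta$.
The result follows from Lemma~\ref{lem:equiv} and Theorem~\ref{thm:sol}.
\end{proof}

If $G(s)=s$ and $R(s,s)\ge0$, then $\Gamma(s)=s$, and we recover the principle in
its original form. The next theorem, which is our main result, determines when
the correction is needed.

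\begin{thm}\label{thm:MP}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold and that $v$ is finite.

\pt{I} The maximality principle fails if and only if there is a $C^1$ function $q$
on some interval $]0,\delta]$ such that
\begin{equation}\label{test}
q>\ell,\qquad q'\ge k(\cdot,q)\qquad\text{and}\qquad q(0+)<\theta_0 .
\end{equation}
In this case, there is a continuum of admissible solutions $p<p^\circ$, and each
of them satisfies $w_p(s,s)<R^+(s,s)$ for some $s$.

\pt{II} If $\lambda_*<\theta_0$, the principle fails. If $\ell_0>-\infty$, it
holds if and only if $\lambda_*\ge\theta_0$.

\pt{III} If $\int_{0+}\di u/(g(u)-u)<\infty$, the principle holds if and only if
$\ell_0=\theta_0$.

\pt{IV} The principle fails if there are $x_1<x_2$ in $\ical$ such that
\[
\liminf_{s\uparrow\beta}\ \min_{x\in[x_1,x_2]}\lcal R(x,s)>0 .
\]
\end{thm}

\begin{proof}
By Theorems~\ref{thm:ODE}.(II) and~\ref{thm:sol}, the principle fails if and only
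if there is an admissible solution $p<p^\circ$. Suppose that there is one. As
$p^\circ-p$ is positive and non-increasing, $p(0+)<\lambda^\circ$. If $p(0+)$ is
finite, then Theorem~\ref{thm:ODE}.(III) and (\ref{max}) give
\begin{equation}\label{chain}
\lambda_*\le p(0+)<\lambda^\circ=\theta_0 .
\end{equation}
If $p(0+)=-\infty$, then $p(0+)<0\le\theta_0$. In either case, $q=p$ satisfies
(\ref{test}).

Conversely, let $q$ satisfy (\ref{test}). Since $p^\circ\ge\theta_0$, there is
$z_1\le\delta$ with $q(z_1)<p^\circ(z_1)$. By (\ref{above}), the interval
\[
\bigl]\max\{q(z_1),\rho(z_1,z_1)\},\ p^\circ(z_1)\bigr[
\]
is not empty. Take any $c$ in it, and let $p$ solve (\ref{p-ODE}) with $p(z_1)=c$.
This solution exists on $[z_1,\infty[$, by Theorem~\ref{thm:ODE}.(I). To the left
of $z_1$, we have $(p-q)'\le k(\cdot,p)-k(\cdot,q)\le0$ for as long as $p>q$.
Therefore
\[
\ell<q+c-q(z_1)\le p\le c
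\]
on the part of $]0,z_1]$ where $p$ exists, and $p$ extends to all of $]0,z_1]$.
Hence $p$ is admissible and $p<p^\circ$. No admissible solution below $p^\circ$
dominates $\theta$, by Theorem~\ref{thm:sol}.(I). This proves (I).

If $\lambda_*<\lambda<\theta_0$, then $q(z)=\lambda+\int_0^zk(u,\lambda)\,\di u$
satisfies (\ref{test}) for small $\delta$. If $\ell_0>-\infty$, every index is
finite, so failure of the principle implies (\ref{chain}). This proves (II).

To prove (III), fix $\lambda>\ell_0$ and $\lambda'>\max\{\lambda,\lambda^\circ\}$.
By (\ref{Lip}),
\[
k(u,\lambda)\le k(u,\lambda')+\frac{\lambda'-\lambda}{g(u)-u}
\quad\text{for small }u,
\]
and the right-hand side is integrable near $0$. So $\lambda_*=\ell_0$. Since
$\ell_0\le\theta_0$ and $\theta_0\ge0$, the claim follows from (II).

In the setting of (IV), $G(s)\le x_1$ for $s$ near $\beta$. Thus
$g(z)\ge\Phi(x_1)$ for small $z$, and (III) applies. Moreover, $\rho_{yy}$ is
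bounded below by a positive constant on $[\Phi(x_2),\Phi(x_1)]$, uniformly in
small $z$. By (\ref{gap}), $\theta(z)-\ell(z)$ stays bounded away from $0$ as
$z\downarrow0$. As $\theta_0<\infty$, it follows that $\ell_0<\theta_0$.
\end{proof}

\section{Two families of examples}

We first return to the problem of~\cite{RZ25}. Let
$\di X_t=\mu X_t\,\di t+\sigma X_t\,\di W_t$ in $]0,\infty[$, with arbitrary
constants $\mu\in\bbr$, $\sigma>0$ and $r>0$. Then $\psi(x)=x^n$ and
$\varphi(x)=x^m$, where $m<0<n$ are the roots of
$\frac12\sigma^2t(t-1)+\mu t-r=0$. The inequality $m+1<0$ is equivalent to
$\sigma^2<r+\mu$. We consider the reward $R(x,s)=x^{-1}F(s)-1$, where $F>0$ is any
$C^1$ function with $\dot F>0$, and we define
\[
\kappa=\frac{n-m}{n+1},\qquad c_0=\frac{(m+1)(n+1)}{mn},\qquad
I=\int_1^\infty F^\kappa(s)\,s^{m-n-1}\,\di s .
\]
Power functions $F$ correspond to the watermark options solved in~\cite{RZ17}.

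\begin{thm}\label{thm:GBM}
The value function is finite if and only if $m+1\le0$ and $I<\infty$. Suppose that
these conditions hold.

\pt{I} If $m+1=0$, then the set $\{v=R\}$ is empty and
\[
v(x,s)=x^{-1}F(s)+(n+1)x^n\int_s^\infty\bigl(F(t)-F(s)\bigr)t^{-n-2}\,\di t .
\]

\pt{II} If $m+1<0$, then Assumption~\ref{A2} and (\ref{Inada}) hold with
$G(s)=\min\{s,c_0F(s)\}$. Furthermore, $\lambda^\circ=0$ and $\tau^\circ$ is
optimal.

\pt{III} If $m+1<0$, the maximality principle holds if and only if $F$ is
unbounded. If $F$ is bounded, then $H^\circ$ is the only solution to
(\ref{H-ODE}) with $0<H<G$ and $\lim_{s\uparrow\infty}H(s)=\frac{m+1}{m}F(\infty)$.
\end{thm}

\begin{proof}
Here, $z=s^{m-n}$ and
\begin{equation}\label{KGBM}
K(z,\lambda)=\sup_{0<x<s}
\frac{\bigl(x^{-1}F(s)-1-\lambda x^n\bigr)^+}{x^m\bigl(1-(x/s)^{n-m}\bigr)}.
\end{equation}
If $m+1>0$, letting $x\downarrow0$ shows that $K=\infty$. So $v=\infty$, by
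Theorem~\ref{thm:gen}.

If $m+1=0$, then $\kappa=1$ and $\rho(y,z)=F(s)y-y^{n/(n+1)}$ is convex in $y$.
Hence $K(z,\lambda)\ge F(s)$, with equality if $\lambda\ge\rho(z,z)$. Every
supersolution therefore dominates $(n+1)\int_s^\infty F(t)t^{-n-2}\,\di t$. When
this function is finite, it is at least $F(s)z\ge\theta(z)$, so it is itself a
supersolution. The claims for $m+1=0$ now follow from Theorem~\ref{thm:gen}.(I).

From now on, let $m+1<0$. Since $\lcal R=r(1-c_0F(s)/x)$ and
$R_s(s,s)=\dot F(s)/s$, Assumption~\ref{A2} and (\ref{Inada}) hold. We write
$x_\lambda=(F(s)/\lambda)^{1/(n+1)}$ for $\lambda>0$, and we note that
$x_\lambda^{n-m}=(F(s)/\lambda)^\kappa$.

Suppose that $I<\infty$. As $F$ is increasing, $F^\kappa(s)s^{m-n}\to0$, that is,
$F(s)/s^{n+1}\to0$. So $\theta_0=0$, and $x_\lambda\le s/2$ for large $s$. The
numerator in (\ref{KGBM}) vanishes unless $x<x_\lambda$. Therefore
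\[
K(z,\lambda)\le\frac{F(s)x_\lambda^{-1-m}}{1-2^{m-n}}
=\frac{\lambda x_\lambda^{n-m}}{1-2^{m-n}}\quad\text{for large }s,
\]
and $\lambda^\circ=0$. Theorem~\ref{thm:sol} shows that $v$ is finite and that
$\tau^\circ$ is optimal.

Conversely, suppose that $\lambda^\circ<\lambda<\infty$. If $F$ is bounded, then
$I<\infty$ trivially, so let $F$ be unbounded. For large $s$, the inequality
$\theta(z)<\lambda$ gives $F(s)<4\lambda s^{n+1}$, that is, $x_{4\lambda}<s$. At
$x=x_{4\lambda}$, the numerator in (\ref{KGBM}) equals $3\lambda x^n-1$, which
exceeds $\lambda x^n$ for large $s$. Hence
$K(z,\lambda)\ge\lambda x_{4\lambda}^{n-m}$ for large $s$, and $I<\infty$.

To prove (III), we note that (\ref{AB}) becomes
\[
A(x,s)=\frac{mx-(m+1)F(s)}{(n-m)x^{n+1}}\quad\text{and}\quad
B(x,s)=\frac{(n+1)F(s)-nx}{(n-m)x^{m+1}}.
\]
If $G(s)=s$, then $\ell(z)=\rho(z,z)\ge-s^{-n}$. If $G(s)=c_0F(s)$, then
$B(G(s),s)>0$, so $\ell(z)\ge A(G(s),s)$, which is a constant multiple of
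$F^{-n}(s)$. For unbounded $F$, it follows that
$\lambda_*\ge\ell_0\ge0=\theta_0$, and the principle holds by
Theorem~\ref{thm:MP}.(II).

If $F$ is bounded, then $\lcal R\ge r/2$ for $x\ge2c_0F(\infty)$, and the
principle fails by Theorem~\ref{thm:MP}.(IV). Along any solution with $0<H<G$,
both $H$ and $B$ are then bounded, so the index equals
$\lim_{s\uparrow\infty}A(H(s),s)$. This limit is $0$ if and only if
$H(s)\to\frac{m+1}{m}F(\infty)$. We conclude by Theorem~\ref{thm:sol}.(I).
\end{proof}

The choice $F(s)=1-e^{-s}$ gives the solution found in~\cite{RZ25}, without the
restriction $\sigma^2\ge\mu$ imposed there.

Our last result shows that the hypothesis $\ell_0>-\infty$ cannot be removed from
the equivalence in Theorem~\ref{thm:MP}.(II).

\begin{thm}\label{thm:sharp}
Given any $X$ and $r$ as in Assumption~\ref{A1}, consider the rewards defined by
\[
\rho(y,z)=\sqrt y-\gamma_i(z)e^{-y/z},\quad\text{where}\quad
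\gamma_1(z)=z^{-1/2}\quad\text{and}\quad\gamma_2(z)=\ln(e+1/z).
\]
Both satisfy Assumption~\ref{A2} and (\ref{Inada}) with $G(s)=s$, and both have
$\ell_0=-\infty$ and $\lambda_*=\theta_0=0$. The maximality principle fails for
$i=1$ and holds for $i=2$.
\end{thm}

\begin{proof}
We have $\rho_{yy}<0$, while $\rho/y\to0$ and $\rho\to\infty$ as
$y\uparrow\infty$. Also, $\rho_z(z,z)=-(z\gamma_i)'/(ez)<0$. This verifies the
assumptions. Next, $\ell(z)=\rho(z,z)=\sqrt z-\gamma_i(z)/e\to-\infty$, so
$\ell_0=-\infty$ and $\theta_0=0$. If $\lambda>0$ and $z\le\lambda^2/2$, then
$\rho\le\sqrt y$ gives $K(z,\lambda)\le2/\lambda$. Hence $\lambda^\circ=0$ and
$\lambda_*\le0$. Using $y=z(1+\xi)$ in the definition of $k$, we obtain
\begin{equation}\label{klow}
k(z,\lambda)\ge\frac{-\lambda-\gamma_i(z)e^{-\xi}}{z\xi}\quad\text{for all }\xi>0 .
\end{equation}
The choice $\xi=\ln(1/z)$ shows that $k(\cdot,\lambda)$ is not integrable near $0$
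if $\lambda<0$. Therefore $\lambda_*=0$.

For $i=1$, let $q(z)=-2e^{-3}z^{-1/2}$. If $y=tz$ with $t\ge1$, then
\[
q(z)+q'(z)(y-z)-\rho(y,z)=z^{-1/2}\bigl(e^{-3}(t-3)+e^{-t}-z\sqrt t\bigr).
\]
Since $e^{-3}(t-3)+e^{-t}\ge e^{-3}\max\{1,t-3\}\ge e^{-3}\sqrt t/4$, this
expression is strictly positive for $z<e^{-3}/4$. So $q$ satisfies (\ref{test}),
and the principle fails.

For $i=2$, suppose that $q$ satisfies (\ref{test}). Let
$\xi(z)=\sqrt{\ln(1/z)}$, and note that $\gamma_2e^{-\xi}\to0$ as $z\downarrow0$.
As $q(0+)<0$, (\ref{klow}) gives $q'\ge|q|/(2z\xi)=-|q|\xi'$ for small $z$. Thus
$\ln|q|-\xi$ is non-increasing near $0$, and $|q|\ge Ce^{\xi}$ there for some
$C>0$. This contradicts $q>\ell>-\gamma_2$. By Theorem~\ref{thm:MP}.(I), the
principle holds.
\end{proof}

\end{document}
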